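\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\Trans}{\mathrm{Trans}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\hB}{h_{top}^B}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\title[Optimal entropy bounds for irregular sets]{Optimal entropy bounds for irregular sets under non-uniform specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

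\begin{document}

\begin{abstract}
Lin, Tian and Yu asked whether the irregular set of a system with non-uniform specification has Bowen topological entropy at least $h_{top}(f)/(1+\tau)$, where $\tau$ is the lower linear growth rate of the gap function. They proved a weaker bound for $\tau<1$. We give a positive answer for every $\tau$. In fact the bound holds for the completely-irregular set, and hence for every non-empty $\varphi$-irregular set and for the set of transitive points. It also extends to topological pressure. We then determine, for each $\tau\in[0,\infty]$ and each finite topological entropy, all possible entropies of the irregular and completely-irregular sets. In particular, the bound is attained. When $\tau=\infty$, the irregular set always has positive entropy, but a non-empty $\varphi$-irregular set can have entropy zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
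\tableofcontents

\section{Introduction}

By a dynamical system $(X,f)$ we mean a continuous self-map $f$ of a compact metric space $(X,d)$ with more than one point. We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and intervals of times consist of integers. For $\varphi$ in the space $C(X)$ of continuous real functions, set $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$. Let $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$. A point $z$ \emph{$\varepsilon$-traces} $x$ on the interval $[a,a+n)$ if $d_n(f^az,x)\le\varepsilon$.

Bowen's specification property \cite{Bowen71} allows one orbit to trace any given orbit segments, with gaps of a fixed length between them. In the following variant, taken from \cite{LTY24,LTY25}, a gap may depend on the length of the segment before it.

\begin{definition}\label{def-spec}
Let $M:\N\times(0,\infty)\to\N$ be non-decreasing in the first variable and non-increasing in the second. The system $(X,f)$ has the \emph{non-uniform specification property} with \emph{gap function} $M$ if the following holds. Whenever $\varepsilon>0$, $x_1,\dots,x_k\in X$, and integers $0\le a_1\le b_1<\dots<a_k\le b_k$ satisfy
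\[
a_{i+1}-b_i\ge M(b_i-a_i+1,\varepsilon)\qquad(1\le i<k),
\]
some point $\varepsilon$-traces $x_i$ on $[a_i,b_i]$ for every $i$.
\end{definition}

By compactness, infinitely many segments can be traced as well. Put
\[
\tau(M)=\sup_{\varepsilon>0}\liminf_{n\to\infty}\frac{M(n,\varepsilon)}{n}\in[0,\infty].
\]
The system has the \emph{non-uniform $\tau$-specification property} if $\tau$ is the minimum of $\tau(M)$ over its gap functions.

The \emph{$\varphi$-irregular set} $I_\varphi(f)$ consists of the points $x$ for which $\frac1nS_n\varphi(x)$ diverges. With $\mathfrak C(f)=\{\varphi\in C(X):I_\varphi(f)\ne\varnothing\}$, the \emph{irregular set} and the \emph{completely-irregular set} are
\[
\IR(f)=\bigcup_{\varphi\in\mathfrak C(f)}I_\varphi(f),\qquad \CI(f)=\bigcap_{\varphi\in\mathfrak C(f)}I_\varphi(f).
\]
We write $\Trans(f)$ for the set of points whose $\omega$-limit set is $X$, and $\hB(f,E)$ for the Bowen topological entropy of $E\subset X$.

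Irregular sets have full entropy for the full shift on two symbols \cite{PP}, for mixing subshifts of finite type \cite{BS}, and under specification or almost specification \cite{CKS,Thompson12}. Under specification they have full pressure \cite{Thompson10}. Tian \cite{Tian} proved that $\CI(f)$ has full pressure for non-uniquely ergodic systems with the $g$-almost product and uniform separation properties. Under non-uniform specification, $\CI(f)$ is residual \cite{LTY24}, has full packing entropy \cite{LTY25}, and contains an uncountable distributionally scrambled set \cite{Yu}. None of these three facts depends on $\tau$. Bowen entropy does: Lin, Tian and Yu \cite{LTY25} found, for $\tau>0$ and each $\delta>0$, examples with $\hB(f,\IR(f))\le(\frac1{1+\tau}+\delta)h_{top}(f)$. They posed the following question.

\begin{question}[{\cite[Question 2]{LTY25}}]\label{que}
Does non-uniform $\tau$-specification imply $\hB(f,\IR(f))\ge h_{top}(f)/(1+\tau)$?
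\end{question}

Their first main theorem treats $\tau<1$ and gives the factor $\frac1{1+\tau}-\frac{\tau^2}{(1+\tau)^2}$. In the same range they reach $\frac1{1+\tau}$ under an extra assumption on the ergodic measures of large entropy. Table \ref{tab} compares their general bounds with those proved here.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Set & Lin, Tian and Yu \cite{LTY25} & This paper (all $\tau<\infty$)\\
\midrule
$\IR(f)$ & $\frac1{1+\tau}-\frac{\tau^2}{(1+\tau)^2}$, for $\tau<1$ & $\frac1{1+\tau}$, attained\\[4pt]
$I_\varphi(f)\neq\varnothing$ & depends on $\varphi$, for $\tau<1$ & $\frac1{1+\tau}$, attained\\[4pt]
$\CI(f)$ & no bound & $\frac1{1+\tau}$, attained\\[4pt]
$\Trans(f)$ & $\frac1{(1+\tau)^2}$ & $\frac1{1+\tau}$, attained\\
\bottomrule
\end{tabular}
\medskip
\caption{Lower bounds for Bowen entropy, as fractions of $h_{top}(f)$.}\label{tab}
\end{table}

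\subsection{Lower bounds for Bowen entropy and pressure}

The answer to Question \ref{que} is positive, and it stays positive when the union $\IR(f)$ is replaced by the intersection $\CI(f)$. Neither expansiveness nor finite entropy is assumed.

\begin{maintheorem}\label{thm-entropy}
Let $(X,f)$ have the non-uniform specification property with gap function $M$, and let $\tau=\tau(M)<\infty$. Then $\CI(f)\subset\Trans(f)$, and for every non-empty open set $U\subset X$,
\[
\hB(f,\CI(f)\cap U)\ge\frac1{1+\tau}\,h_{top}(f).
\]
Consequently the same bound holds for $\IR(f)$, for $\Trans(f)$, and for $I_\varphi(f)$ whenever $\varphi\in\mathfrak C(f)$.
\end{maintheorem}

\begin{remark}
Each of the three lower bounds in the first main theorem of \cite{LTY25} is at most $h_{top}(f)/(1+\tau)$, so Theorem \ref{thm-entropy} implies all of them.
\end{remark}

The inequality is the case $\psi=0$ of an estimate for the pressure $P(f,E,\psi)$ of a subset $E$. Write $P(f,\psi)=P(f,X,\psi)$. Let $\alpha(\psi)$ and $\beta(\psi)$ be the minimum and the maximum of $\int\psi\,\mathrm d\mu$ over the invariant probability measures $\mu$.

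\begin{maintheorem}\label{thm-pressure}
Under the hypotheses of Theorem \ref{thm-entropy}, for every $\psi\in C(X)$ and every non-empty open set $U\subset X$,
\[
P(f,\CI(f)\cap U,\psi)\ge\frac1{1+\tau}\,P(f,\psi)+\frac{\tau}{1+\tau}\,\alpha(\psi).
\]
\end{maintheorem}

\begin{remark}
The proof uses repeated tracing with summable errors, as in \cite{TV,Thompson10,LTY25}. The gain comes from the arrangement of the segments.
\begin{enumerate}
\item Divergence is detected by comparing the Birkhoff sums at the two ends of a single traced segment. No gap lies between these times, so the behaviour of the orbit in the gaps does not matter. This removes the condition $\tau<1$ and handles all $\varphi$ at once.
\item The last segment in Definition \ref{def-spec} can be arbitrarily long. We use it to bring the entropy per unit time back to nearly $h_{top}(f)$ before the orbit is traced again. Thus the factor $1/(1+\tau)$ is lost only once.
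\item Within one stage, all segments that are followed by a gap have the same length. This is why the lower limit in $\tau(M)$ suffices.
\end{enumerate}
\end{remark}

For $\IR(f)$ there is also a bound that uses a single value of the gap function, and so remains useful when $\tau=\infty$. Let $s_n(\varepsilon)$ be the largest size of a set whose points are at mutual $d_n$-distance greater than $\varepsilon$.

\begin{maintheorem}\label{thm-scale}
Let $(X,f)$ have the non-uniform specification property with an arbitrary gap function $M$. Then
\[
\hB(f,\IR(f))\ge\sup_{n\in\N,\ \varepsilon>0}\frac{\log s_n(2\varepsilon)}{n-1+M(n,\varepsilon)}>0.
\]
\end{maintheorem}

\subsection{The possible values of Bowen entropy}

When the topological entropy is finite, Theorems \ref{thm-entropy} and \ref{thm-scale} and the inclusions $\CI(f)\subset\IR(f)\subset X$ are the only restrictions on the entropies of these sets. We read $h/(1+\infty)$ as $0$.

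\begin{maintheorem}\label{thm-range}
Let $\tau\in[0,\infty]$, $0<h<\infty$ and $a,b\in\mathbb R$. The following are equivalent.
\begin{enumerate}
\item Some system $(X,f)$ with the non-uniform $\tau$-specification property satisfies
\[
\hB(f,\CI(f))=a,\qquad \hB(f,\IR(f))=b,\qquad h_{top}(f)=h.
\]
\item $h/(1+\tau)\le a\le b\le h$ and $b>0$.
\end{enumerate}
In that case the system can be chosen to be a one-sided subshift having a locally constant $\varphi\in\mathfrak C(f)$ with $\hB(f,I_\varphi(f))=a$.
\end{maintheorem}

Thus for $\tau=\infty$ a non-empty $\varphi$-irregular set can have zero entropy. For finite $\tau$ we obtain exact equality in Theorem \ref{thm-entropy}.

\begin{maincorollary}\label{cor-equality}
For $0\le\tau<\infty$ and $0<h<\infty$ there is a subshift of entropy $h$ with the non-uniform $\tau$-specification property in which $\CI(f)$, $\IR(f)$, $\Trans(f)$ and all non-empty sets $I_\varphi(f)$ have Bowen entropy exactly $h/(1+\tau)$.
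\end{maincorollary}

\textbf{Organization of this paper.}
Section \ref{sec-pre} collects definitions and quoted results. Section \ref{sec-lower} proves Theorems \ref{thm-entropy}, \ref{thm-pressure} and \ref{thm-scale}. Section \ref{sec-examples} constructs the subshifts for Theorem \ref{thm-range} and Corollary \ref{cor-equality}.

\section{Preliminaries}\label{sec-pre}

\subsection{Empirical measures}

Let $\delta_x^n=\frac1n\sum_{i<n}\delta_{f^ix}$, and let $V_f(x)$ be the set of weak$^*$ limit points of $(\delta_x^n)_n$. If $n_j\to\infty$ and $x_j\in X$, then every limit point of $(\delta_{x_j}^{n_j})_j$ is invariant. This has two consequences. First, $\varphi\in\mathfrak C(f)$ implies $\alpha(\varphi)<\beta(\varphi)$. Second, for $\psi\in C(X)$ and $\eta>0$ there is $C_\eta\ge0$ with
\begin{equation}\label{eq-min}
S_n\psi(x)\ge(\alpha(\psi)-\eta)n-C_\eta\qquad(x\in X,\ n\in\N).
\end{equation}
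We put $\Var(\psi,\delta)=\sup\{|\psi(x)-\psi(y)|:d(x,y)\le\delta\}$.

Take a countable dense subset of the ergodic measures, and choose one generic point for each of its members. A \emph{test sequence} $(z_k)_{k\in\N}$ is a list of these points in which each of them appears infinitely often.

\subsection{Topological entropy and pressure for subsets}

Let $B_n(x,\varepsilon)$ and $\overline B_n(x,\varepsilon)$ be the open and closed balls of the metric $d_n$. For $E\subset X$, $\psi\in C(X)$ and $t\in\mathbb R$, put
\[
Q(E,t,\varepsilon)=\lim_{N\to\infty}\inf\sum_i\exp\Big(-tn_i+\sup_{B_{n_i}(x_i,\varepsilon)}S_{n_i}\psi\Big),
\]
where the infimum runs over the finite or countable covers of $E$ by balls $B_{n_i}(x_i,\varepsilon)$ with all $n_i\ge N$. Following \cite{PP,Pesin},
\[
P(f,E,\psi)=\lim_{\varepsilon\to0}\inf\{t:Q(E,t,\varepsilon)=0\},\qquad \hB(f,E)=P(f,E,0).
\]
By the variational principle, $P(f,\psi)$ is the supremum of $h_\lambda(f)+\int\psi\,\mathrm d\lambda$ over the ergodic measures $\lambda$.

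In the next lemma, (1)--(3) are due to Bowen \cite{Bowen73}, and (4) is due to Feng and Huang \cite[Theorem 1.2]{FH}.

\begin{lemma}\label{lem-known}
Let $(X,f)$ be a dynamical system.
\begin{enumerate}
\item $\hB(f,\bigcup_jE_j)=\sup_j\hB(f,E_j)$ for countable unions. If $E$ is compact and $f(E)\subset E$, then $\hB(f,E)=h_{top}(f|_E)$.
\item If $\lambda$ is an invariant probability measure and $\lambda(E)=1$, then $\hB(f,E)\ge h_\lambda(f)$.
\item For $t\geq0$, the set of points $x$ such that $h_\mu(f)\le t$ for some $\mu\in V_f(x)$ has Bowen entropy at most $t$.
\item If $E$ is non-empty and compact, then $\hB(f,E)$ is the supremum of
\[
\int\lim_{r\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(y,r))\,\mathrm d\mu(y)
\]
over the Borel probability measures $\mu$ with $\mu(E)=1$.
\end{enumerate}
\end{lemma}

Entropy will have to be controlled at every time inside a long segment. For this we use a Frostman-type measure instead of separated sets.

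\begin{lemma}\label{lem-frostman}
Let $\psi\in C(X)$ and $t<P(f,\psi)$. There are a compact set $Y\subset X$, a Borel probability measure $m$ with $m(Y)=1$, and constants $r>0$, $C\ge1$ such that
\begin{equation}\label{eq-frostman}
m(\overline B_n(y,r))\le C\exp\big(-tn+S_n\psi(y)\big)\qquad(y\in Y,\ n\in\N).
\end{equation}
\end{lemma}

\begin{proof}
Choose an ergodic measure $\lambda$ and real numbers $s<h_\lambda(f)$ and $c<\int\psi\,\mathrm d\lambda$ with $s+c=t$. The compact sets
\[
Y_j=\{y:S_n\psi(y)\ge cn-j\text{ for all }n\in\N\}
\]
increase to a set of full $\lambda$-measure. By Lemma \ref{lem-known} (1) and (2), some non-empty $Y_j$ has Bowen entropy greater than $s$. By Lemma \ref{lem-known} (4), there are a probability measure $\mu$ on $Y_j$, a number $r>0$ and $N\in\N$ such that the closed set
\[
Y=\{y\in Y_j:\mu(B_n(y,2r))\le e^{-sn}\text{ for all }n\ge N\}
\]
has positive measure. Let $m=\mu|_Y/\mu(Y)$. For some $C'\geq1$ we have $m(\overline B_n(y,r))\le C'e^{-sn}$ for all $y\in Y$ and $n\in\N$. Since $-sn\le-tn+S_n\psi(y)+j$ on $Y_j$, we can take $C=C'e^j$.
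\end{proof}

\subsection{Symbolic dynamics}

Subshifts are one-sided and have finite alphabets. The shift map is denoted by $f$, and $d(x,y)=2^{-\min\{i:x_i\ne y_i\}}$. The set of non-empty words occurring in a subshift $X$ is $\LL(X)$, and $\LL_n(X)$ is the set of those of length $n$. Bowen entropy can be computed with cylinders of length $n$ in place of the balls $B_n(x,\varepsilon)$, and so can the pressure of a function of the first coordinate. In particular, putting a fixed word in front of all points of a set does not change its Bowen entropy.

\begin{lemma}\label{lem-models}
Let $0<c<\infty$.
\begin{enumerate}
\item There is a uniquely ergodic subshift of entropy $c$ \cite{Grillenberger}.
\item The $\beta$-shift with base $e^c$ has entropy $c$, and its irregular set has Bowen entropy $c$ \cite{Thompson12}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem-words}
Let $X$ be a subshift and let $G:\N\to\N$ be non-decreasing. Suppose that $0u\in\LL(X)$ for all $u\in\LL(X)$. Suppose also that for all $u,v\in\LL(X)$ and $l\ge G(|u|)$ there is a word $w$ of length $l$ with $uwv\in\LL(X)$. Then $X$ has the non-uniform specification property with gap function
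\[
M(n,\varepsilon)=G(n+q)+q+1,\qquad q=\min\{j\in\N_0:2^{-j}\le\varepsilon\}.
\]
\end{lemma}

\begin{proof}
The function $M$ has the required monotonicity. Given the data of Definition \ref{def-spec}, let $u_i$ be the prefix of $x_i$ of length $b_i-a_i+1+q$, and place it at position $a_i$. Between $u_i$ and $u_{i+1}$ there are $a_{i+1}-b_i-q-1\ge G(|u_i|)$ empty positions. Fill these gaps from right to left, and put $0^{a_1}$ in front. Any point of $X$ that begins with the resulting word is a tracing point.
\end{proof}

\section{Bowen topological entropy and pressure: lower bounds}\label{sec-lower}

The first lemma is a form of the entropy and pressure distribution principles of \cite{TV,Thompson10}.

\begin{lemma}\label{lem-count}
Let $\psi\in C(X)$ with $\alpha(\psi)=0$, let $t>0$, and let $Y,m,r,C$ be as in the conclusion of Lemma \ref{lem-frostman}. Let $I_1<I_2<\cdots$ be disjoint non-empty finite intervals in $\N_0$ with $|I_i|\to\infty$, whose union $D$ satisfies
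\[
\liminf_{n\to\infty}\frac{|D\cap[0,n)|}{n}\ge\rho.
\]
Let $0<\delta\le r/4$ and $E\subset X$. Suppose that for every $\xi\in Y^{\N}$ some point $x_\xi\in E$ $\delta$-traces $\xi_i$ on $I_i$ for all $i$. Then
\[
P(f,E,\psi)\ge\rho t-\Var(\psi,\delta).
\]
\end{lemma}

\begin{proof}
Let $\mathbb P=m^{\N}$. Fix $\eta>0$ and $0<\varepsilon\le r/4$. Given $n$, let $I_1,\dots,I_q$ be the intervals that meet $[0,n)$, and put $l_i=|I_i\cap[0,n)|$. Since $|I_i|\to\infty$, we have $q=o(n)$.

Let $B=B_n(z,\varepsilon)$ be a ball that contains some point $x_\zeta$. If $x_\xi\in B$, then $d_{l_i}(\xi_i,\zeta_i)\le2\delta+2\varepsilon\le r$ for $i\le q$. So $\{\xi:x_\xi\in B\}$ is contained in the Borel set
\[
A_B=\{\xi\in Y^{\N}:\xi_i\in\overline B_{l_i}(\zeta_i,r)\text{ for }1\le i\le q\},
\]
and \eqref{eq-frostman} gives
\[
\mathbb P(A_B)\le C^q\exp\Big(-t\,|D\cap[0,n)|+\sum_{i=1}^qS_{l_i}\psi(\zeta_i)\Big).
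\]
The set $[0,n)\setminus D$ is a union of at most $q+1$ disjoint intervals. Applying \eqref{eq-min} on each of them, we get
\[
S_n\psi(x_\zeta)\ge\sum_{i=1}^qS_{l_i}\psi(\zeta_i)-n\Var(\psi,\delta)-\eta n-(q+1)C_\eta.
\]
Put $t'=\rho t-\Var(\psi,\delta)-2\eta$. By the last two inequalities there is an $N$, independent of $B$, such that
\[
\mathbb P(A_B)\le\exp\Big(-t'n+\sup_BS_n\psi\Big)\qquad\text{if }n\ge N.
\]
If countably many balls cover $E$, then the sets $A_B$ attached to those containing some $x_\zeta$ cover $Y^{\N}$. Hence $Q(E,t',\varepsilon)\ge1$. Let $\varepsilon\to0$ and then $\eta\to0$.
\end{proof}

The second lemma recognizes completely-irregular points. It assumes nothing about the orbit outside the windows $[p_k,p_k+N_k)$.

\begin{lemma}\label{lem-window}
Let $(z_k)$ be a test sequence, $x\in X$ and $R>0$. Let $p_k,N_k\to\infty$ be positive integers with $p_k\le RN_k$. Suppose that
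\begin{equation}\label{eq-window}
S_{N_k}\varphi(f^{p_k}x)-S_{N_k}\varphi(z_k)=o(N_k)\qquad\text{for every }\varphi\in C(X).
\end{equation}
Then for every $\varphi\in C(X)$,
\[
\limsup_{n\to\infty}\frac{S_n\varphi(x)}n-\liminf_{n\to\infty}\frac{S_n\varphi(x)}n\ge\frac{\beta(\varphi)-\alpha(\varphi)}{2R+1}.
\]
In particular, $x\in\CI(f)$ and $\mathfrak C(f)=\{\varphi:\alpha(\varphi)<\beta(\varphi)\}$.
\end{lemma}

\begin{proof}
After adding a constant to $\varphi$, we may assume that the upper and lower limits are $c$ and $-c$. Then $|S_n\varphi(x)|\le(c+o(1))n$, and so
\[
|S_{N_k}\varphi(f^{p_k}x)|=|S_{p_k+N_k}\varphi(x)-S_{p_k}\varphi(x)|\le(2R+1)(c+o(1))N_k.
\]
Let $k\to\infty$ along the indices at which $z_k$ is the chosen generic point of a given measure $\nu$. By \eqref{eq-window}, $|\int\varphi\,\mathrm d\nu|\le(2R+1)c$. By density and the ergodic decomposition, this holds for every invariant $\nu$. Therefore $\beta(\varphi)-\alpha(\varphi)\le(2R+1)\cdot2c$. The last assertion follows because $\varphi\in\mathfrak C(f)$ implies $\alpha(\varphi)<\beta(\varphi)$.
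\end{proof}

\subsection{The estimate at a fixed scale}

We use a factor map from a subsystem of a power of $f$ onto a full shift. Such maps were applied to irregular sets under shadowing in \cite{DOT}, and they appear under non-uniform specification in \cite[\S3]{Yu}.

\begin{proof}[{\bf Proof of Theorem \ref{thm-scale}}]
Since $X$ has two distinct points, $s_1(2\varepsilon)\ge2$ for small $\varepsilon$, and the supremum is positive.

Fix $n$ and $\varepsilon$ with $s_n(2\varepsilon)\ge2$, and let $\Gamma$ be a set realizing $s_n(2\varepsilon)$. There is $r>0$ such that the compact sets $\overline B_n(y,\varepsilon)$, $y\in\Gamma$, are at mutual $d_n$-distance greater than $2r$. Put $p=n-1+M(n,\varepsilon)\ge n$ and
\[
F=\bigcap_{j\ge0}f^{-jp}\Big(\bigcup_{y\in\Gamma}\overline B_n(y,\varepsilon)\Big).
\]
Define $\pi:F\to\Gamma^{\N_0}$ by $f^{jp}x\in\overline B_n(\pi(x)_j,\varepsilon)$. The set $F$ is compact, and $\pi$ is continuous and intertwines $f^p$ with the shift. Non-uniform specification shows that $\pi$ is onto.

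Fix $K\in\N$, choose positive integers with $N_{k+1}>k(K+1)N_k$, and put $J_k=[KN_k,(K+1)N_k)$. The complement of $\bigcup_kJ_k$ has lower density $K/(K+1)$. Let $(\zeta^{(k)})$ list the periodic sequences in $\Gamma^{\N_0}$, each infinitely often. Let $W$ be the set of sequences that carry, on each $J_k$, the first $N_k$ letters of $\zeta^{(k)}$.

We claim that $\pi^{-1}W\subset\IR(f)$. Otherwise the empirical measures of some $x\in\pi^{-1}W$ converge to a probability measure $\mu$. Let $O\subset\Gamma^{\N_0}$ be a periodic orbit, and let $O_l$ be the union of the cylinders of length $l$ that meet $O$. Whenever $\zeta^{(k)}\in O$, the orbit of $x$ visits the closed set $\pi^{-1}O_l$ at least $N_k-l$ times before time $p(K+1)N_k$. Hence $\mu(\pi^{-1}O_l)\ge1/(p(K+1))$. Letting $l\to\infty$ gives
\[
\mu(\pi^{-1}O)\ge\frac1{p(K+1)}.
\]
This is impossible, since there are infinitely many sets $\pi^{-1}O$ and they are pairwise disjoint.

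Let $\mathbb P$ be the probability measure on $W$ for which the coordinates outside $\bigcup_kJ_k$ are independent and uniform. Fix $0<t<\frac{K}{p(K+1)}\log|\Gamma|$ and $0<\varepsilon'\le r$. By the choice of $r$, each set $\pi(F\cap B_N(z,\varepsilon'))$ lies in one cylinder of length $\lfloor N/p\rfloor$. For large $N$, every such cylinder has $\mathbb P$-measure at most $e^{-tN}$. As $\pi$ is onto, a cover of $\pi^{-1}W$ by balls $B_{n_i}(z_i,\varepsilon')$ with all $n_i$ large satisfies $\sum_ie^{-tn_i}\ge1$. Thus $\hB(f,\IR(f))\ge t$. Taking the supremum over $t$ and $K$ finishes the proof.
\end{proof}

In particular, non-uniform specification implies $h_{top}(f)>0$ and $\mathfrak C(f)\neq\varnothing$. The latter gives $\CI(f)\subset\IR(f)$.

\subsection{Lower bound for the completely-irregular set}

\begin{proof}[{\bf Proof of Theorem \ref{thm-pressure}}]
Adding a constant to $\psi$ adds that constant to both sides, so we assume $\alpha(\psi)=0$. Then $P(f,\psi)\ge h_{top}(f)>0$. Fix
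\[
0<t<P(f,\psi),\qquad\kappa>\tau,\qquad K\in\N,
\]
and a test sequence $(z_k)$. Take $Y,m,r,C$ from Lemma \ref{lem-frostman}. Fix $x_1\in U$, and let $0<\delta\le r/4$ be so small that $U$ contains the closed $\delta$-ball about $x_1$. Put $\varepsilon_k=2^{-k}\delta$.

\smallskip
{\bf Step 1: the time intervals.}
For every $k$ we have $\liminf_nM(n,\varepsilon_k)/n<\kappa$. So we can choose positive integers $N_1<N_2<\cdots$ such that, with $T_k=N_k+\lfloor\kappa N_k\rfloor$,
\begin{equation}\label{eq-N}
M(N_k,\varepsilon_k)\le\kappa N_k,\qquad N_{k+1}>(k+1)(K+1)T_k.
\end{equation}
Stage $k$ uses the following $K+2$ disjoint subintervals of $[0,N_{k+1})$:
\[
J_{k,j}=[jT_k,jT_k+N_k)\quad(0\le j\le K),\qquad J_{k,K+1}=[(K+1)T_k,N_{k+1}).
\]
Call $J_{k,j}$ \emph{free} if $j\notin\{0,K\}$. The free intervals of stage $k$ lie in $[N_k,N_{k+1})$ and have length at least $N_k$. List the free intervals of all stages as $I_1<I_2<\cdots$, and let $D$ be their union. Then $|I_i|\to\infty$. We claim that
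\begin{equation}\label{eq-density}
\liminf_{n\to\infty}\frac{|D\cap[0,n)|}{n}\ge\rho:=\frac{K}{(K+1)(1+\kappa)}.
\end{equation}

Let $k\ge2$ and $N_k\le n<N_{k+1}$, and put $D_k=\bigcup_{j\ne K}J_{k,j}$. Then
\[
|D_k\cap[0,n)|\ge
\begin{cases}
nN_k/T_k&\text{if }n\le KT_k,\\
KN_k&\text{if }KT_k\le n\le(K+1)T_k,\\
KN_k+n-(K+1)T_k&\text{if }n\ge(K+1)T_k.
\end{cases}
\]
In each case the right-hand side is at least $\frac{KN_k}{(K+1)T_k}n\ge\rho n$. The only interval of $D_k$ that is not free is $J_{k,0}=[0,N_k)$, and it contains the free interval $J_{k-1,K+1}$. Hence $D_k\setminus D\subset[0,(K+1)T_{k-1})$. By \eqref{eq-N}, this set has fewer than $N_k/k\le n/k$ elements. So $|D\cap[0,n)|\ge(\rho-1/k)n$, which proves \eqref{eq-density}.

\smallskip
{\bf Step 2: the tracing points.}
Fix $\xi\in Y^{\N}$. Starting from $x_1$, choose inductively a point $x_{k+1}$ that $\varepsilon_k$-traces
\begin{itemize}
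\item the previous point $x_k$ on $J_{k,0}$;
\item the test point $z_k$ on $J_{k,K}$;
\item the point $\xi_i$ on $I_i$, for each free interval $I_i$ of stage $k$.
\end{itemize}
Such a point exists by Definition \ref{def-spec}. Indeed, every interval of stage $k$ except the last has length $N_k$, and the distance from its last element to the first element of the next interval is
\[
T_k-N_k+1=\lfloor\kappa N_k\rfloor+1\ge M(N_k,\varepsilon_k).
\]

For $l\ge k$ we have $d_{N_k}(x_{l+1},x_l)\le\varepsilon_l$. Hence $(x_l)$ converges to a point $x_\xi$, and $d_{N_k}(x_\xi,x_k)\le2\varepsilon_k$ for every $k$. Taking $k=1$ shows that $x_\xi\in U$. Since $d_{N_{k+1}}(x_\xi,x_{k+1})\le\varepsilon_k$, the point $x_\xi$ traces all the points used in stage $k$ with error at most $2\varepsilon_k\le\delta$. In particular, it $\delta$-traces $\xi_i$ on $I_i$ for every $i$.

\smallskip
{\bf Step 3: irregularity and pressure.}
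Put $p_k=KT_k\le K(1+\kappa)N_k$. For every $\varphi\in C(X)$,
\[
|S_{N_k}\varphi(f^{p_k}x_\xi)-S_{N_k}\varphi(z_k)|\le N_k\Var(\varphi,2\varepsilon_k)=o(N_k).
\]
By Lemma \ref{lem-window}, $x_\xi\in\CI(f)$. Lemma \ref{lem-count} and \eqref{eq-density} now give
\[
P(f,\CI(f)\cap U,\psi)\ge\frac{Kt}{(K+1)(1+\kappa)}-\Var(\psi,\delta).
\]
Let $\delta\to0$, $K\to\infty$, $\kappa\downarrow\tau$ and $t\uparrow P(f,\psi)$, in this order.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-entropy}}]
The inequality is Theorem \ref{thm-pressure} with $\psi=0$. It remains to prove $\CI(f)\subset\Trans(f)$; for systems with specification, compare \cite{Tian}. The preceding proof produced points satisfying the hypothesis of Lemma \ref{lem-window}, so $\mathfrak C(f)=\{\varphi:\alpha(\varphi)<\beta(\varphi)\}$.

Let $x\notin\Trans(f)$, and let $\varphi$ be the distance to the $\omega$-limit set of $x$. Then $\varphi(f^nx)\to0$, so $x\notin I_\varphi(f)$ and $\alpha(\varphi)=0$. Choose $y$ with $\varphi(y)=2\varepsilon>0$ and put $p=M(1,\varepsilon)$. Some point $z$ satisfies $d(f^{jp}z,y)\le\varepsilon$ for all $j\in\N_0$. Every $\mu\in V_f(z)$ then has $\int\varphi\,\mathrm d\mu\ge\varepsilon/p$. Thus $\beta(\varphi)>0$ and $\varphi\in\mathfrak C(f)$, so $x\notin\CI(f)$.
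\end{proof}

\section{Examples with non-uniform specification: realization of entropies}\label{sec-examples}

\subsection{Construction of the subshifts}

We separate the words of a given subshift by long strings of zeros, following Pavlov \cite{Pavlov} and Lin, Tian and Yu \cite{LTY24,LTY25}. To obtain exact values, we let the number of zeros depend on the word.

Let $Z$ be a subshift whose alphabet does not contain $0$. Let $g:\LL(Z)\to\N$ satisfy $g(w')\le g(w)$ whenever $w'$ is a subword of $w$. Define the subshift $X(Z,g)$, on the alphabet of $Z$ together with $0$, by forbidding
\begin{itemize}
\item the zero-free words that are not in $\LL(Z)$;
\item the words $w0^le$, where $w\in\LL(Z)$, $1\le l<g(w)$ and $e$ is a non-zero letter.
\end{itemize}
Call a maximal zero-free stretch of a word or sequence a \emph{run}. A sequence lies in $X(Z,g)$ exactly when each finite run $w$ belongs to $\LL(Z)$ and is followed by at least $g(w)$ zeros, and any infinite run belongs to $Z$. Let $\RR$ be the set of points of $X(Z,g)$ with infinitely many zeros. The function $G(n)=\max\{g(w):w\in\LL_n(Z)\}$ is non-decreasing.

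\begin{lemma}\label{lem-pad}
\begin{enumerate}
\item If $G(n)/n\to\tau\in[0,\infty]$, then $X(Z,g)$ has the non-uniform $\tau$-specification property.
\item If $c>0$ and
\begin{equation}\label{eq-sum}
\sum_{w\in\LL(Z)}e^{-c(|w|+g(w))}\le1-e^{-c},
\end{equation}
then $\hB(f,\RR)\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u,v$ are words of $X(Z,g)$ and $l\ge G(|u|)$, then $0u$ and $u0^lv$ are words of $X(Z,g)$. Lemma \ref{lem-words} gives a gap function $M$ with $\tau(M)=\tau$.

Now let $M'$ be any gap function, and take $w\in\LL_n(Z)$ with $g(w)=G(n)$. Put $T=n-1+M'(n,1/4)$. Tracing with error $1/4$ gives a point $z$ that begins with $w$ and has $z_T=0\ne z_{T+1}$. The first run of $z$ contains $w$, and the string of zeros after this run lies in $[n,T]$. Hence $M'(n,1/4)\ge G(n)$, and $\tau(M')\ge\tau$.

(2) Let $\mathcal V=\{w0^l:w\in\LL(Z),\ l\ge g(w)\}$. Condition \eqref{eq-sum} says that $\sum_{v\in\mathcal V}e^{-c|v|}\le1$. Apart from countably many eventually zero sequences, every point of $\RR$ has the form $0^jv_1v_2\cdots$ with $j\in\N_0$ and $v_i\in\mathcal V$. For fixed $j$ and any $N$, these points are covered by the cylinders $[0^jv_1\cdots v_N]$. Their lengths are at least $N$, and
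\[
\sum_{v_1,\dots,v_N\in\mathcal V}e^{-c(j+|v_1|+\dots+|v_N|)}\le1.
\]
The claim follows from Lemma \ref{lem-known} (1).
\end{proof}

From now on, fix $\tau,a,b,h$ satisfying Theorem \ref{thm-range} (2). Using Lemma \ref{lem-models}, choose the following subshifts on pairwise disjoint alphabets that do not contain $0$.
\begin{itemize}
\item $Z_1=Z_0\cup\{{*}y:y\in Z_0\}$, where $Z_0$ is uniquely ergodic with entropy $h$ and $*$ is a new letter. Then $Z_1$ is also uniquely ergodic with entropy $h$. The letter $*$ can only begin a run; it will be used to adjust $\tau$.
\item $Z_2$ has entropy $b$, and its irregular set has Bowen entropy $b$.
\item $Z_3$ has entropy $a$. If $a=0$, it consists of two fixed points $\oplus^\infty$ and $\ominus^\infty$.
\end{itemize}
Put $Z=Z_1\cup Z_2\cup Z_3$.

\begin{lemma}\label{lem-bh}
Suppose that \eqref{eq-sum} holds for some $0<c\le b$, and let $X$ be a subshift with $Z\subset X\subset X(Z,g)$. Then $(X,f)$ satisfies $h_{top}(f)=h$ and $\hB(f,\IR(f))=b$.
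\end{lemma}

\begin{proof}
Each point of $X\setminus\RR$ is a finite word followed by a point of some $Z_i$. For a given $i$, these points form a set of Bowen entropy $h_{top}(f|_{Z_i})$. For $i=1$ none of them is irregular, by unique ergodicity. Since $\hB(f,\RR)\le b$ and $a\le b\le h$, both upper bounds follow. The lower bounds come from $Z_1\subset X$ and $Z_2\subset X$.
\end{proof}

\subsection{The case \texorpdfstring{$a>0$}{a>0}}\label{sec-positive}

For $i=1,2,3$ and $n\in\N$, set
\[
\gamma_i(n)=\frac1a\log\frac{6n^2|\LL_n(Z_i)|}{1-e^{-a}}-n,\qquad g_i(n)=\max\big\{1,\lceil\gamma_i(1)\rceil,\dots,\lceil\gamma_i(n)\rceil\big\}.
\]
Then $g_i(n)/n\to h_{top}(f|_{Z_i})/a-1$. This limit is finite, lies in $[0,\tau]$, and equals $0$ for $i=3$. Fix $L\in\N$ with $g_i(n)\le Ln$ for all $i$ and $n$. Put $g_*(n)=\lceil\tau n\rceil$ if $\tau<\infty$, and $g_*(n)=n^2$ if $\tau=\infty$. For $w\in\LL_n(Z_i)$ define
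\[
g(w)=
\begin{cases}
\max\{g_1(n),g_*(n)\}&\text{if $w$ begins with $*$},\\
g_i(n)&\text{otherwise}.
\end{cases}
\]
This function is monotone under taking subwords, and $G(n)/n\to\tau$. Moreover,
\[
\sum_{w\in\LL(Z)}e^{-a(|w|+g(w))}\le3\sum_{n\ge1}\frac{1-e^{-a}}{6n^2}<1-e^{-a}.
\]
Let $X=X(Z,g)$. By Lemmas \ref{lem-pad} and \ref{lem-bh}, $(X,f)$ has the non-uniform $\tau$-specification property, and
\begin{equation}\label{eq-values}
h_{top}(f)=h,\qquad\hB(f,\IR(f))=b,\qquad\hB(f,\RR)\le a.
\end{equation}

\begin{lemma}\label{lem-positive}
Let $\varphi$ be the indicator function of the cylinder $[0]$. Then $\varphi\in\mathfrak C(f)$ and $\hB(f,\CI(f))=\hB(f,I_\varphi(f))=a$.
\end{lemma}

\begin{proof}
Fix $0<t<a$ and $K\in\N$. Lemma \ref{lem-frostman}, applied to $Z_3$ with $\psi=0$, gives $Y\subset Z_3$ and $m,r,C$. Since $m$ is carried by $Y$, inequality \eqref{eq-frostman} also holds for balls in $X$. Choose $q\in\N$ with $2^{-q}\le r/4$.

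Let $(z_k)$ be a test sequence for $X$ and put $N_k=2^k$. Let $v_k$ be the prefix of $z_k$ of length $N_k$, with one change: if its last run begins with $*$, replace that letter by $0$. Each run $w$ of $v_k$ is then either followed by $g(w)$ zeros inside $v_k$, or satisfies $g(w)\le LN_k$. For $\xi\in Y^{\N}$, let $u_k$ be the prefix of $\xi_k$ of length $KN_k+q$, and define
\[
x_\xi=w_1w_2w_3\cdots,\qquad w_k=u_k\,0^{g_3(|u_k|)}\,v_k\,0^{LN_k}.
\]
Then $x_\xi\in X$. The length $|w_k|=(K+1+L+o(1))N_k$ does not depend on $\xi$.

The word $v_k$ starts at a position $p_k=O(N_k)$, and $p_k\to\infty$. The points $f^{p_k}x_\xi$ and $z_k$ differ in at most one of their first $N_k$ coordinates, so \eqref{eq-window} holds by uniform continuity. Lemma \ref{lem-window} shows that $x_\xi\in\CI(f)$. It also shows that $\varphi\in\mathfrak C(f)$, because $\alpha(\varphi)=0$ and $\beta(\varphi)=1$.

Let $I_k$ consist of the first $KN_k$ positions occupied by $w_k$. The union of these intervals has lower density $K/(K+1+L)$, and $x_\xi$ traces $\xi_k$ on $I_k$ with error at most $r/4$. Lemma \ref{lem-count} gives $\hB(f,\CI(f))\ge Kt/(K+1+L)$. Letting $K\to\infty$ and $t\uparrow a$, we get $\hB(f,\CI(f))\ge a$. Finally, $\CI(f)\subset I_\varphi(f)\subset\RR$, so \eqref{eq-values} gives the reverse inequalities.
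\end{proof}

\subsection{The case \texorpdfstring{$a=0$}{a=0}}\label{sec-zero}

Here $\tau=\infty$. Let $g(w)=A|w|^3$, where $A\in\N$ is so large that \eqref{eq-sum} holds with $c=b$. We construct a subshift of $X(Z,g)$ in which the letters $\oplus$ and $\ominus$ must nearly cancel.

The \emph{neutral blocks} are the letter $0$ and the words $w0^{A|w|^3}$ with $w\in\LL(Z_1\cup Z_2)$. For $k\in\N$, the \emph{blocks of level $k$} are
\[
\oplus^s0^{Ak^3}\quad\text{and}\quad\ominus^s0^{Ak^3}\qquad(1\le s\le k),
\]
and their \emph{charges} are $s$ and $-s$. A finite list of blocks is \emph{balanced} if, for every $k$, one can start a counter at a value in $\{0,\dots,k\}$ so that it stays in this set as the charges of the blocks of level $k$ are added in order. Let $\LL$ be the set of prefixes of concatenations of balanced lists.

Deleting the first letter of such a concatenation leaves another one. Indeed, a neutral block turns into a list of neutral blocks. A block of level $k$ turns into a block of level $k$ or into zeros, and the starting value of its counter moves by one towards the next value. Also, blocks $0$ can be added at either end of a balanced list. Hence $\LL$ is the language of a subshift $X$, and $0u\in\LL$ for all $u\in\LL$. From the form of the blocks, $Z\subset X\subset X(Z,g)$.

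\begin{lemma}\label{lem-zero-spec}
The subshift $X$ has the non-uniform specification property.
\end{lemma}

\begin{proof}
Let $u,v\in\LL$ with $|u|=n$, and put $l_n=n+1+A(n+1)^3$. Take a balanced list whose concatenation begins with $u$, and discard the blocks that do not meet $u$. All remaining blocks except the last lie inside $u$, so none of them has level greater than $n$. Modify the last block as follows.
\begin{itemize}
\item If it is a neutral block $w0^{A|w|^3}$ with $|w|>n$, replace it by the neutral block built on the prefix of $w$ of length $n$.
\item If it has level greater than $n$ and charge $\pm s$, replace it by the block of level $n+1$ and charge $\pm\min\{s,n\}$.
\end{itemize}
Neither replacement changes the first $n$ letters of the block. The list stays balanced, since it has at most one block of level $n+1$. Its concatenation begins with $u$, has length at most $n+l_n$, and uses no level above $n+1$.

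Take also a balanced list whose concatenation begins with $v$. For $k\le n+1$, let $c_k$ be the final value of the $k$-th counter of the first list, and let $c_k'$ be the starting value of the $k$-th counter of the second. Whenever $c_k\ne c_k'$, insert between the two lists the block of level $k$ and charge $c_k'-c_k$. Then insert any number of blocks $0$. The combined list is balanced; for $k>n+1$ we use the starting values of the second list. The inserted blocks of non-zero charge have total length at most $(n+1)l_n$. So for every $l\ge(n+2)l_n$ there is a word $w$ of length $l$ with $uwv\in\LL$, and Lemma \ref{lem-words} applies.
\end{proof}

\begin{lemma}\label{lem-zero}
Let $\varphi(x)=1$ if $x_0=\oplus$, $\varphi(x)=-1$ if $x_0=\ominus$, and $\varphi(x)=0$ otherwise. Then $\varphi\in\mathfrak C(f)$ and $\hB(f,I_\varphi(f))=0$.
\end{lemma}

\begin{proof}
If $k_1<k_2<\cdots$, then $\oplus^{k_1}0^{Ak_1^3}\oplus^{k_2}0^{Ak_2^3}\cdots$ belongs to $X$, because no level is used twice. If the $k_j$ grow fast enough, its averages have upper limit $1$ and lower limit $0$. Thus $\varphi\in\mathfrak C(f)$.

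Let $x\in I_\varphi(f)$. As $\varphi$ is constant along each run, $x$ has infinitely many runs. Let the $j$-th run occupy $[n_j,n_j+s_j)$. The word $x_0\cdots x_{n_j}$ is a prefix of the concatenation of a balanced list, and a block of this list starts at position $n_j$. An earlier block of level $k$ satisfies $k^3\le n_j$. For each $k$, the total charge of the earlier blocks of level $k$ lies between $-k$ and $k$. Therefore
\[
|S_{n_j}\varphi(x)|\le\sum_{k^3\le n_j}k\le n_j^{2/3},
\]
and so $|S_n\varphi(x)|\le n_j^{2/3}+s_j$ for $n_j\le n\le n_{j+1}$.

The averages along $x$ do not tend to $0$. Hence there is $\eta>0$ such that $s_j\ge\eta n_j$ for infinitely many $j$. The $j$-th run is followed by at least $s_j^3$ zeros. Along those $j$, the proportion of zeros among the first $n_j+s_j+s_j^3$ letters of $x$ therefore tends to $1$. Thus $\delta_{0^\infty}\in V_f(x)$, and Lemma \ref{lem-known} (3) with $t=0$ completes the proof.
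\end{proof}

\subsection{Proof of Theorem \ref{thm-range} and Corollary \ref{cor-equality}}

\begin{proof}[{\bf Proof of Theorem \ref{thm-range}}]
Statement (1) implies (2) by Theorems \ref{thm-entropy} and \ref{thm-scale} and the inclusion $\CI(f)\subset\IR(f)$.

Assume (2). If $a>0$, the subshift of Section \ref{sec-positive} has all the required properties, by \eqref{eq-values} and Lemma \ref{lem-positive}. If $a=0$, take the subshift of Section \ref{sec-zero}. By Lemmas \ref{lem-bh}, \ref{lem-zero-spec} and \ref{lem-zero}, it has non-uniform specification, $h_{top}(f)=h$, $\hB(f,\IR(f))=b$ and $\hB(f,\CI(f))=\hB(f,I_\varphi(f))=0$. Since $h>0$, Theorem \ref{thm-entropy} forces $\tau(M)=\infty$ for each of its gap functions. So it has the non-uniform $\infty$-specification property.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-equality}}]
Use the subshift of Section \ref{sec-positive} with $a=b=h/(1+\tau)$. We have $\CI(f)\subset I_\varphi(f)\subset\IR(f)$ for all $\varphi\in\mathfrak C(f)$, and $\CI(f)\subset\Trans(f)\subset\RR$. Now apply \eqref{eq-values} and Lemma \ref{lem-positive}.
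\end{proof}

\begin{remark}
Equality in Theorem \ref{thm-pressure} also occurs for non-constant potentials. In the example just used, replace $g(w)$ by $\max\{g(w),\lceil\tau|w|\rceil\}$. This leaves $G$ unchanged and preserves \eqref{eq-sum}. For $\theta>0$, let $\psi$ equal $0$ on $[0]$ and $\theta$ elsewhere. Then $\alpha(\psi)=0$ and $P(f,\psi)=h+\theta$. On each cylinder of length $n$ used in the proof of Lemma \ref{lem-pad} (2), we have $S_n\psi\le\theta n/(1+\tau)$. The same covers therefore give
\[
P(f,\CI(f),\psi)\le P(f,\RR,\psi)\le\frac{h+\theta}{1+\tau}.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} L. Barreira and J. Schmeling, \emph{Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension}, Israel J. Math. \textbf{116} (2000), 29--70.

\bibitem{Bowen71} R. Bowen, \emph{Periodic points and measures for Axiom A diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{154} (1971), 377--397.

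\bibitem{Bowen73} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem{CKS} E. Chen, T. K\"upper and L. Shu, \emph{Topological entropy for divergence points}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1173--1208.

\bibitem{DOT} Y. Dong, P. Oprocha and X. Tian, \emph{On the irregular points for systems with the shadowing property}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2108--2131.

\bibitem{FH} D.-J. Feng and W. Huang, \emph{Variational principles for topological entropies of subsets}, J. Funct. Anal. \textbf{263} (2012), 2228--2254.

\bibitem{Grillenberger} C. Grillenberger, \emph{Constructions of strictly ergodic systems. I. Given entropy}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{25} (1973), 323--334.

\bibitem{LTY24} W. Lin, X. Tian and C. Yu, \emph{Similarities and differences between specification and non-uniform specification}, Ergodic Theory Dynam. Systems \textbf{44} (2024).

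\bibitem{LTY25} W. Lin, X. Tian and C. Yu, \emph{Variations of topological theory and ergodic theory via gap function in non-uniform specification}, arXiv:2508.17800.

\bibitem{Pavlov} R. Pavlov, \emph{On intrinsic ergodicity and weakenings of the specification property}, Adv. Math. \textbf{295} (2016), 250--270.

\bibitem{Pesin} Ya. Pesin, \emph{Dimension Theory in Dynamical Systems}, University of Chicago Press, 1997.

\bibitem{PP} Ya. Pesin and B. Pitskel', \emph{Topological pressure and the variational principle for noncompact sets}, Funct. Anal. Appl. \textbf{18} (1984), 307--318.

\bibitem{TV} F. Takens and E. Verbitskiy, \emph{On the variational principle for the topological entropy of certain non-compact sets}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 317--348.

\bibitem{Thompson10} D. Thompson, \emph{The irregular set for maps with the specification property has full topological pressure}, Dyn. Syst. \textbf{25} (2010), 25--51.

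\bibitem{Thompson12} D. Thompson, \emph{Irregular sets, the $\beta$-transformation and the almost specification property}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5395--5414.

\bibitem{Tian} X. Tian, \emph{Topological pressure for the completely irregular set of Birkhoff averages}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 2745--2763; arXiv:1408.3960.

\bibitem{Yu} C. Yu, \emph{Distributional chaos in over-saturated sets}, arXiv:2609.14547.

\end{thebibliography}

\end{document}
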